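\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\H{{\mathbf H}}
\def\F{{\mathcal F}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\D{{\mathbf D}}
\def\B{{\mathcal B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Shears and extremal dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a circle homeomorphism whose shears on the Farey
tessellation satisfy \v Sari\'c's fan condition with constant $M$ has a
quasiconformal extension of dilatation at most
$(\frac{\log 2}{2}+o(1))M$ as $M\to\infty$, and that the coefficient is
optimal. For all $M\geq 1$, the best dilatation bound exceeds $1$ by an
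amount comparable to $M-1$.
\end{abstract}

\maketitle

\section{Introduction}

We identify the circle with the boundary $\hat\R=\R\cup\{\infty\}$ of the
upper half-plane $\H$. All homeomorphisms preserve orientation. A
homeomorphism $h$ of $\hat\R$ fixing $\infty$ is
$\rho$-{\it quasisymmetric} if the images of adjacent intervals of equal
length have lengths in ratio at most $\rho$. By the theorem of Beurling
and Ahlfors \cite{BA}, quasisymmetric maps are the boundary values of
quasiconformal maps of $\H$. Modulo M\"obius maps they form the universal
Teichm\"uller space. Let $K(h)$ be the least maximal dilatation of an
extension of $h$, so that $\frac12\log K(h)$ is the Teichm\"uller distance
from $h$ to the identity. The Beurling--Ahlfors theorem comes with the
estimates $K(h)\leq\rho^2$ \cite{BA} and $K(h)\leq 2\rho$ \cite{Le}.

\vskip .2 cm

Answering a question of Penner \cite{Pe}, \v Sari\'c \cite{S1} described
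the universal Teichm\"uller space in shear coordinates. This article gives
the asymptotically sharp quantitative form of his theorem.

\vskip .2 cm

The {\it Farey tessellation} $\F$ is the $PSL_2(\Z)$-orbit of the geodesic
from $0$ to $\infty$. A homeomorphism $h$ has a {\it shear map}
$s:\F\to\R$, whose value on an edge is the shear between the images of the
two triangles along that edge (see Section 3). The edges ending at a
vertex $p$ form the {\it fan} with tip $p$. List them in their natural
order as $e_n$, $n\in\Z$, and put $s_n=s(e_n)$. For integers $m$ and
$k\geq 1$ let
$$
s(p;m,k)=e^{s_m}\,
\frac{1+e^{s_{m+1}}+\cdots+e^{s_{m+1}+\cdots+s_{m+k-1}}}
{1+e^{-s_{m-1}}+\cdots+e^{-s_{m-1}-\cdots-s_{m-k+1}}},
$$
where both sums have $k$ terms. The {\it fan constant} $M(s)$ is the
supremum of these numbers and their reciprocals over all $p,m,k$.
\v Sari\'c's theorem \cite[Theorem A]{S1} says that a function
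$s:\F\to\R$ is the shear map of a quasisymmetric map $h_s$ exactly when
$M(s)<\infty$; see \cite{FH} and \cite{S2} for corrections to the proof
and for a second proof. The best dilatation bound in this theorem is
$$
K^*(M)=\sup\{K(h_s):M(s)\leq M\}.
$$

The proofs in \cite{S1}, \cite{S2} argue by contradiction and do not
estimate $K^*(M)$. Under additional hypotheses on $s$, extensions were
built from shears by Kahn and Markovic \cite{KM}, by \v Sari\'c, Wang and
Wolfram \cite{SWW}, and by Hu and Liu \cite{HL}. Recently Fu, Hu, Liu and
Su \cite{FHLS} constructed an explicit extension whenever $M(s)<\infty$.
Their estimate \cite[Theorem 4.3 and (4.2)]{FHLS}, the best that we know
of, gives $K^*(M)=O(M^8\log M)$. It does not tend to $1$ as $M\to 1$.

\vskip .2 cm

\noindent{\bf Theorem A.} {\it There is a universal constant $C$ such that
for all $M\geq 2$,
$$
K^*(M)\leq\frac{\log 2}{2}\,M+C\,(M\log M)^{2/3}.
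$$
Moreover,
$$
K^*(M)\geq\frac{\log 2}{2}\,M+\frac12\log M-C.
$$
In particular, $K^*(M)/M\to\frac{\log 2}{2}$ as $M\to\infty$.}

\vskip .2 cm

On a single fan, the fan condition is the Beurling--Ahlfors condition
restricted to the integers. The lower bound comes from such an example, so
the interaction of different fans costs nothing to leading order. The
constant $\rho$ behaves differently: it can be as large as a fixed
multiple of $M^2$, whichever point is placed at $\infty$ (Remark
\ref{rho}). Thus even a linear bound cannot be obtained by estimating
$\rho$ and using $K\leq2\rho$. We do not determine the order of the second
term in Theorem A. Also, unlike \cite{FHLS}, we estimate the extremal
extension and give no formula for it.

\vskip .2 cm

The next theorem gives the order of $K^*(M)-1$ in the whole range.

\vskip .2 cm

\noindent{\bf Theorem B.} {\it There is a universal constant $C$ such that
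for all $M\geq 1$,}
$$
\frac1C\,(M-1)\leq K^*(M)-1\leq C\,(M-1).
$$

\vskip .2 cm

Theorem A rests on a criterion that involves no tessellation. A {\it box}
is a quadruple $Q=(a,b,c,d)$ of distinct points of $\hat\R$ in positive
cyclic order. Its {\it width} $D(Q)$ is the hyperbolic distance between
the geodesics $bc$ and $da$. We write $hQ$ for the image box.

\vskip .2 cm

\noindent{\bf Theorem C.} {\it For every $\kappa>0$ there is $C_\kappa$
with the following property. Let $\Lambda\geq C_\kappa$, and let $h$ be a
homeomorphism of $\hat\R$ such that
\begin{equation}\label{lip}
D(hQ)\geq\frac{D(Q)-\kappa}{\Lambda}
\qquad\text{for all boxes with }D(Q)\leq\sqrt\Lambda .
\end{equation}
Then $h$ is quasisymmetric and
$K(h)\leq\Lambda+C_\kappa(\Lambda\log\Lambda)^{2/3}$.}

\vskip .2 cm

We show in Section 3 that the fan condition implies (\ref{lip}) with
$\Lambda=\frac{\log 2}{2}M$ and $\kappa=11$. The reason is that a box with
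a very narrow image is governed by at most two fans. Theorem C is deduced
from an inequality of Douglas type for quadratic differentials.

\section{Quasisymmetric maps and Teichm\"uller extensions}

The letter $C$ denotes positive constants that may change from line to
line. They are universal, except in Section 4, where they may depend on
$\kappa$.

\vskip .2 cm

For a holomorphic quadratic differential $\psi$ we write
$\|\psi\|=\iint|\psi|$, and $\ell_\psi$ denotes length in the metric
$|\psi|^{1/2}|dz|$. By a {\it Teichm\"uller map} of dilatation $K$ we mean
a quasiconformal map $f:\H\to\H$ which has the form
$\xi+i\eta\mapsto K\xi+i\eta$ in the natural coordinates of two nonzero
integrable holomorphic quadratic differentials, $\phi$ on the source and
$\psi$ on the target. Then $\|\psi\|=K\|\phi\|$.

If the boundary dilatation of $h$ is less than $K(h)$, then $h$ extends to
a Teichm\"uller map by Strebel's frame mapping theorem \cite{St1}. Such
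$h$ are dense in the Teichm\"uller metric by a theorem of Lakic \cite{La};
see also \cite{GL}. We use these results in the following form.

\begin{theorem}[Strebel, Lakic]\label{dense}
For every quasisymmetric $h$ and every $\epsilon>0$ there is a
quasisymmetric $g$ with $K(g)\leq 1+\epsilon$ such that $g\circ h$ extends
to a Teichm\"uller map.
\end{theorem}

Let $\phi\neq0$ be an integrable holomorphic quadratic differential on the
unit disk $\D$. Put
$$
\tau(z,w)=\inf_\beta\int_\beta|\re(\sqrt\phi\,dz)|,
$$
where $\beta$ runs over the rectifiable paths from $z$ to $w$. It is a
standard consequence of the trajectory structure in simply connected
domains that the metric quotient of $(\D,\tau)$ is an $\R$-tree, the leaf
space of the vertical foliation, and that horizontal arcs embed
isometrically in it (see \cite{St2}, \cite{Wo}). Almost every radius has
finite $\phi$-length. Hence
$\tau(\zeta,\zeta')=\lim_{r,r'\to1}\tau(r\zeta,r'\zeta')$ exists for
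almost all $\zeta,\zeta'\in\partial\D$.

When $\phi$ is the square of a holomorphic function, the next lemma holds
with equality and is Douglas' formula for the Dirichlet integral
\cite{Do}. Its first step is the familiar subharmonicity of the squared
distance along a harmonic map to a tree \cite{GS}.

\begin{lemma}\label{douglas}
With the above notation,
$$
\|\phi\|\leq\frac1{2\pi}\iint_{\partial\D\times\partial\D}
\frac{\tau(\zeta,\zeta')^2}{|\zeta-\zeta'|^2}\,|d\zeta||d\zeta'|.
$$
\end{lemma}

\begin{proof}
Fix $w\in\D$. In a small rectangle with natural coordinate $\xi+i\eta$,
the function $\tau(\cdot,w)$ is the distance from a fixed point of a tree
to a point moving along a segment. It therefore equals $|\xi-\xi_0|+a$
with $a\geq0$. It follows that
$\Delta\,\tau(\cdot,w)^2\geq2|\phi|$ in the sense of distributions. The
zeros of $\phi$ are removable for this inequality, because they are
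isolated and $\tau$ is continuous.

For $\frac12<r<1$ put $\phi_r(z)=r^2\phi(rz)$ and
$\tau_r(z,w)=\tau(rz,rw)$. Let $P$ be the Poisson kernel of $\D$ and let
$G(z,w)=\frac1{2\pi}\log|\frac{1-\bar wz}{z-w}|$. For $|\zeta|=1$ and
$0<t<1$, the maximum principle and $\tau_r\geq0$ give
$$
2\iint_\D G(t\zeta,\cdot)|\phi_r|\leq
\int_{\partial\D}P(t\zeta,\zeta')\,\tau_r(\zeta',\zeta)^2\,|d\zeta'|.
$$
Divide by $1-t$ and let $t\to1$. We use Fatou's lemma on the left. On the
right dominated convergence applies, since $\tau_r$ is Lipschitz on the
closed disk. This yields
$$
2\iint_\D P(\cdot,\zeta)|\phi_r|\leq
\frac1\pi\int_{\partial\D}
\frac{\tau_r(\zeta,\zeta')^2}{|\zeta-\zeta'|^2}\,|d\zeta'|.
$$
Integration in $\zeta$ gives
\begin{equation}\label{dr}
2\pi\|\phi_r\|\leq\iint
\frac{\tau_r(\zeta,\zeta')^2}{|\zeta-\zeta'|^2}\,|d\zeta||d\zeta'|.
\end{equation}

It remains to let $r\to1$. The quantity
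$\delta_r=\int_r^1\int_{\partial\D}|\phi(t\zeta)|\,|d\zeta|\,dt$ tends to
$0$. If $|\zeta-\zeta'|<1-r$, we bound $\tau_r(\zeta,\zeta')$ by the
$\phi$-length of the short circular arc from $r\zeta$ to $r\zeta'$. By the
Cauchy--Schwarz inequality, these pairs contribute at most
$$
C(1-r)\int_{\partial\D}|\phi(r\zeta)|\,|d\zeta|\leq C\delta_r
$$
to (\ref{dr}); here we used that the circular means of $|\phi|$ increase.
For the other pairs we use
$\tau_r(\zeta,\zeta')\leq\tau(\zeta,\zeta')+T(\zeta)+T(\zeta')$, where
$T(\zeta)=\int_r^1|\phi(t\zeta)|^{1/2}dt$. Since
$\int T^2\leq(1-r)\delta_r$, we have
$$
\iint_{|\zeta-\zeta'|\geq1-r}\frac{T(\zeta)^2}{|\zeta-\zeta'|^2}\,
|d\zeta||d\zeta'|\leq C\delta_r .
$$
The lemma now follows from (\ref{dr}) and Minkowski's inequality.
\end{proof}

We regard the Liouville measure on geodesics (see \cite{Bo}) as the
measure $dL=dx\,dy/(y-x)^2$ on the set of compact intervals $I=[x,y]$,
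$x<y$.

\begin{proposition}\label{reduction}
Let $h$ fix $\infty$ and extend to a Teichm\"uller map $f$ with dilatation
$K$ and target differential $\psi$. Let $F$ be a measurable function of
intervals. Assume that for each $I=[x,y]$ there is a curve in $\H$ with
ends $h(x)$, $h(y)$ and $\psi$-length at most $F(I)$. Then
$$
\pi K\|\psi\|\leq\int F^2\,dL .
$$
\end{proposition}

\begin{proof}
Transfer Lemma \ref{douglas} to $\H$ by a M\"obius map and apply it to the
source differential $\phi$. The measure in the lemma is M\"obius invariant
and each interval gives two ordered pairs. Hence
$\pi\|\phi\|\leq\int\tau(x,y)^2\,dL$. As $K^2\|\phi\|=K\|\psi\|$, it is
enough to prove that $K\tau(x,y)\leq F(I)$ almost everywhere.

The form of $f$ shows that a path from $f(z)$ to $f(w)$ has $\psi$-length
at least $K\tau(z,w)$. Let $\beta$ be the curve given for $I$. If
$\beta_t$ is the semicircle of radius $t$ about $h(x)$, then
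$\int_0^1\ell_\psi(\beta_t)^2\,dt/t\leq\pi\|\psi\|$. Thus
$\ell_\psi(\beta_t)\to0$ along some sequence $t\to0$. These semicircles
eventually meet both $\beta$ and the $f$-image of the geodesic ray to $x$
used to define $\tau(x,y)$. The same is true at $h(y)$. Joining the images
of the two rays along the semicircles and $\beta$, and passing to the
limit, we get $K\tau(x,y)\leq\ell_\psi(\beta)$.
\end{proof}

\section{The Farey tessellation and boxes}

The {\it sides} of a box $Q=(a,b,c,d)$ are the closed arcs $[a,b]$ and
$[c,d]$. Its {\it gaps} are the open arcs $(b,c)$ and $(d,a)$. Its
{\it strip} $S(Q)$ is the open region between the geodesics $bc$ and $da$.
A box of width $D$ is M\"obius equivalent to $(-e^D,-1,1,e^D)$. Therefore
\begin{equation}\label{width}
\sinh^2\frac{D}{2}=\frac{(b-a)(d-c)}{(c-b)(d-a)},\qquad
\cosh^2\frac{D}{2}=\frac{(c-a)(d-b)}{(c-b)(d-a)}.
\end{equation}
A {\it sub-box} of $Q$ is a box with one side in each side of $Q$. The
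common perpendicular of $bc$ and $da$ crosses the strip of every sub-box.
Hence the widths of sub-boxes with disjoint strips add up to at most
$D(Q)$.

\vskip .2 cm

The fan with tip $\infty$ consists of the geodesics $e_n$ from $n\in\Z$ to
$\infty$. If $h$ fixes $\infty$, its shears on this fan are
$s_n=\log\frac{h(n+1)-h(n)}{h(n)-h(n-1)}$, and so
\begin{equation}\label{fan}
s(\infty;m,k)=\frac{h(m+k)-h(m)}{h(m)-h(m-k)}.
\end{equation}
The remaining shears are determined by the rule that
$A\circ h\circ\gamma$ has shear map $s\circ\gamma$ for $A\in PSL_2(\R)$
and $\gamma\in PSL_2(\Z)$. Such compositions do not change $M(s)$, and we
use them freely. A {\it fan quadruple} is the image of some
$(m-k,m,m+k,\infty)$, with integers $m$ and $k\geq1$, under an element of
$PSL_2(\Z)$.

In this section $h$ is a homeomorphism whose shear map satisfies
$M(s)\leq M$, and
$$
\Lambda=\frac{\log2}{2}\,M .
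$$
We begin with the boxes that are governed by one fan.

\begin{lemma}\label{onefan}
Let $\theta\in\R$, $1\leq r_1<r_2$ and
$Q=(\theta-r_2,\theta-r_1,\theta+r_1,\theta+r_2)$. Then
$D(Q)\leq\Lambda\,(e^{D(hQ)}-1)+\log8$.
\end{lemma}

\begin{proof}
Normalize $h$ to fix $\infty$ and let
$n=\lfloor\log_2(r_2/r_1)\rfloor-2$. Then
$D(Q)=\log(r_2/r_1)<(n+3)\log2$, so we may assume $n\geq1$. Put
$b_0=\lfloor\theta-r_1\rfloor$, $c_0=\lceil\theta+r_1\rceil$ and
$c_j=b_0+2^j(c_0-b_0)$. Since $c_0-b_0\leq4r_1$, the interval $[c_0,c_n]$
lies in the right side of $Q$.

Let $G=h(c_0)-h(b_0)$. The integer $c_j$ is the midpoint of $b_0$ and
$c_{j+1}$, so (\ref{fan}) gives $h(c_{j+1})-h(c_j)\geq G/M$. Thus one side
of $hQ$ contains $[h(c_0),h(c_0)+nG/M]$. By symmetry the other contains
$[h(b_0)-nG/M,h(b_0)]$. It follows that $D(hQ)\geq\log(1+2n/M)$, that is,
$n\log2\leq\Lambda(e^{D(hQ)}-1)$.
\end{proof}

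The next lemma concerns $\F$ alone.

\begin{lemma}\label{twofans}
Let $Q$ be a box with $\cosh^2(D(Q)/2)\geq25$. Assume that no fan
quadruple has two points in each side of $Q$. Then, after applying an
element of $PSL_2(\Z)$, the gap $(d,a)$ contains $\infty$ and the gap
$(b,c)$ contains a fraction with denominator at most $3$.
\end{lemma}

\begin{proof}
The determinant $|mn'-m'n|$ of two vertices $m/n$ and $m'/n'$, written in
lowest terms, is invariant under $PSL_2(\Z)$. So it suffices to find two
vertices, one in each gap, with determinant at most $3$.

Move some vertex in $(d,a)$ to $\infty$, so that $a<b<c<d$. If $(b,c)$
contains an integer, we are done. Otherwise start from the interval
$[n,n+1]$ containing $(b,c)$ and subdivide repeatedly at mediants. After
finitely many steps we reach an edge $uv$ of $\F$ such that
$(b,c)\subset[u,v]$ and the mediant $\mu$ of $u,v$ lies in $(b,c)$. If
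$u<a$ or $v>d$, then that vertex lies in $(d,a)$ and has determinant $1$
with $\mu$. We may therefore assume $u\in[a,b]$ and $v\in[c,d]$.

Let $\mu'$ be the third vertex of the other triangle along $uv$. It is not
in $(b,c)$. It has determinant $2$ with $\mu$, so we are done unless it
lies in a side of $Q$. Using the symmetry $x\mapsto-x$, we may assume that
$\mu'\in[c,d]$. Now move $(u,\mu,v,\mu')$ to $(\infty,0,1,2)$. In the new
coordinate $\infty$ belongs to the side $[a,b]$, and
$$
-\infty\leq b<0<c\leq1,\qquad 2\leq d<a\leq+\infty .
$$
Let $r=\lfloor d\rfloor\geq2$. The fan quadruples $(2-r,1,r,\infty)$ and
$(1,r,2r-1,\infty)$ have the points $1,r$ in $[c,d]$. By the hypothesis,
$b<2-r$ and $a>2r-1$.

If $r=2$, then $0\in(b,c)$ and $3\in(d,a)$, and these have determinant
$3$. If $r\geq3$, both gaps have length greater than $r-2$, while
$d-c<r+1\leq4(r-2)$. Then (\ref{width}) gives
$$
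\cosh^2\frac{D(Q)}2=
\Big(1+\frac{d-c}{c-b}\Big)\Big(1+\frac{d-c}{a-d}\Big)<25,
$$
contrary to the assumption.
\end{proof}

\begin{proposition}\label{boxes}
If $\Lambda\geq1$, then $h$ satisfies {\rm(\ref{lip})} with $\kappa=11$.
\end{proposition}

\begin{proof}
Let $D(Q)\leq\sqrt\Lambda$ and put $D'=D(hQ)$. There is nothing to prove
if $D'>\Lambda^{-1/2}$ or $D(Q)\leq11$. So assume that
$D'\leq\Lambda^{-1/2}\leq1$ and $D(Q)>11$. Then
$\cosh^2(D(Q)/2)>25$ and
$$
\sinh^2(D'/2)\leq0.28/\Lambda<1/M.
$$
A fan quadruple with two points in each side of $Q$ would give a sub-box.
By (\ref{width}) and (\ref{fan}), the image of this sub-box would have
$\sinh^2(D/2)\geq1/M$, which is impossible. By Lemma \ref{twofans} we may
thus assume that $a<b<\theta<c<d$, where $\theta$ is a fraction with
denominator $q\leq3$.

Put $r=\max\{\theta-b,c-\theta\}$ and $R=\min\{\theta-a,d-\theta\}$. If
$R\leq r$, then $\theta-a\leq c-\theta$ or $d-\theta\leq\theta-b$. In both
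cases (\ref{width}) gives $\cosh^2(D(Q)/2)\leq2$. Hence $R>r$, and
$$
\frac{e^{D(Q)}}4\leq\cosh^2\frac{D(Q)}2\leq
\frac{2(\theta-a)\cdot2(d-\theta)}{r\,(d-a)}\leq\frac{4R}r .
$$

Each interval $[r_1,r_2]\subset[r,R]$ determines the sub-box
$(\theta-r_2,\theta-r_1,\theta+r_1,\theta+r_2)$ of $Q$. The estimate of
Lemma \ref{onefan} holds for it if $r_1\geq1$. It also holds if
$r_2\leq1/9$. Indeed, an element of $PSL_2(\Z)$ sending $\theta$ to
$\infty$ has the form $z\mapsto\theta'-1/(q^2(z-\theta))$. It carries the
sub-box to a box of the same shape with inner radius $1/(q^2r_2)\geq1$.

Let $Q_1$ and $Q_2$ be the sub-boxes determined by $[r,R]\cap[1,\infty)$
and $[r,R]\cap(0,1/9]$. If one of these intervals is empty or a point, we
omit the corresponding terms below. We have
$$
D(Q)\leq\log(16R/r)\leq D(Q_1)+D(Q_2)+\log144 .
$$
The strips of $hQ_1$ and $hQ_2$ are disjoint, so
$D(hQ_1)+D(hQ_2)\leq D'$. The function $e^t-1$ is superadditive on
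$[0,\infty)$, and it is at most $t+t^2$ on $[0,1]$. Therefore
$$
D(Q)\leq\Lambda(e^{D'}-1)+\log(64\cdot144)
\leq\Lambda D'+1+\log9216<\Lambda D'+11 . \qedhere
$$
\end{proof}

\section{Boxes and dilatation}

In this section we prove Theorem C. Let $h$ satisfy (\ref{lip}), with
$\Lambda$ large in terms of $\kappa$, and normalize $h$ to fix $\infty$.
We write $|I|$ for the length of an interval $I$, $hI$ for its image, and
$tI$ for the concentric interval of length $t|I|$.

\begin{lemma}\label{crude}
If $I$ and $J$ are adjacent intervals of equal length, then
$|h(I\cup J)|\leq\Lambda^C|hJ|$. In particular, $h$ is quasisymmetric.
\end{lemma}

\begin{proof}
A box of width at least $\kappa+1$ has a sub-box of width exactly
$\kappa+1$, so its image has width at least $1/\Lambda$. Fix an integer
$n\geq\sinh^2\frac{\kappa+1}2$. Let $G$ and $J'$ be adjacent intervals
with $|J'|\geq n|G|$. The box with side $J'$, gap $G$ and fourth vertex
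$\infty$ has $\sinh^2(D/2)=|J'|/|G|\geq n$. Hence
$|hJ'|/|hG|\geq\sinh^2\frac1{2\Lambda}\geq\frac1{4\Lambda^2}$. Divide $I$
into $n$ equal pieces and attach them to $J$ one at a time. This gives
$|h(I\cup J)|\leq(1+4\Lambda^2)^n|hJ|$.
\end{proof}

Let $g$ be given by Theorem \ref{dense}. It changes the conformal modulus
of the quadrilateral $\H(a,b,c,d)$ by a factor of at most $1+\epsilon$.
This modulus is a continuous, strictly monotone function of the width.
Hence, for small $\epsilon$, all boxes satisfy
$D(gQ)\geq\min\{D(Q),1\}-1/\Lambda$. So $g\circ h$ satisfies (\ref{lip})
with $\kappa+1$ in place of $\kappa$, and
$K(h)\leq(1+\epsilon)K(g\circ h)$. We may therefore assume from now on
that $h$ extends to a Teichm\"uller map, with dilatation $K$ and target
differential $\psi$. We bound $K$ by constructing curves for Proposition
\ref{reduction}.

\vskip .2 cm

We need two computations with the measure $L$. For fixed $p,q\in\R$ and
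$t>1$,
\begin{gather}
L\{I:q\in I,\ l\leq|I|\leq tl\}=\log t\qquad(l>0),\label{L1}\\
L\{I:q\in I,\ p\in tI\setminus I\}\leq1+\log t.\label{L2}
\end{gather}
Indeed, $dL=dx\,dl/l^2$ with $l=|I|$, which gives (\ref{L1}). In
(\ref{L2}) we must have $l\geq|p-q|/t$, and for each $l$ the admissible
$x$ form a set of length at most $\min\{l,|p-q|\}$.

\vskip .2 cm

Set
$$
N=\Lambda^{1/3}(\log\Lambda)^{-2/3},\qquad\lambda=2e^N .
$$
Since $\Lambda$ is large, $2\kappa+2\leq N\leq\sqrt\Lambda$. For
$I=[x,y]$ let $I^-$ and $I^+$ be the left and right components of
$3\lambda I\setminus I$. We call $I$ {\it thin} if both $|hI^-|$ and
$|hI^+|$ are at most $|hI|/10$. Put
$$
u_I^-=h(x),\qquad u_I^+=h(y),\qquad
v_I^\pm=\begin{cases}|hI^\pm|&\text{if $I$ is thin,}\\
|hI|&\text{otherwise.}\end{cases}
$$
Let $Q_I$ be the box whose gaps are the interior of $2I$ and the
complement of $\lambda I$. It has width $N$, and so
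$D(hQ_I)\geq(N-\kappa)/\Lambda$. For thin $I$ define the truncated strip
$$
E_I=\{z\in S(hQ_I):|z-u_I^-|\geq4v_I^-,\ |z-u_I^+|\geq4v_I^+\}.
$$
For all other $I$ let $E_I$ be empty. The sharp constant comes from the
following bound on the overlap of these sets.

\begin{lemma}\label{overlap}
For every $z\in\H$ we have $L\{I:z\in E_I\}\leq N+2$.
\end{lemma}

\begin{proof}
Let $\omega(J)$ be the Euclidean angle under which $hJ$ is seen from $z$.
If $z\in E_I$, then
$$
\omega(2I)<\frac\pi2<\omega(\lambda I),\qquad
\omega(I^\pm)\leq\arcsin\frac14<\frac\pi{12},
$$
and consequently $\omega(I)>\pi/3$.

Suppose that $z\in E_I\cap E_J$ and $|I|\leq|J|$. The intervals
$\lambda I$ and $\lambda J$ meet, since the whole line is seen under the
angle $\pi$. Hence $I\subset3\lambda J$. As $\omega(I)>\omega(J^\pm)$, the
interval $I$ is contained in neither $J^-$ nor $J^+$. So $I$ meets $J$.
Moreover $|J|<2\lambda|I|$, because otherwise $\lambda I\subset2J$, which
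contradicts $\omega(2J)<\omega(\lambda I)$.

Compact intervals which meet pairwise have a common point. By (\ref{L1}),
the set in question has measure at most $\log2\lambda=N+\log4$.
\end{proof}

For $u\in\R$ and $v>0$ let
$$
W(u,v)=\{z:|\re z-u|\leq5v,\ v/4\leq\im z\leq5v\}.
$$
For integers $j\geq0$ define nonnegative functions of $I$ by
$$
m(I)^2=\frac{\pi\Lambda}{N-\kappa}\iint_{E_I}|\psi|,\qquad
\sigma_j^\pm(I)^2=\iint_{W(u_I^\pm,\,2^{-j}v_I^\pm)}|\psi| .
$$

\begin{lemma}\label{curves}
The points $u_I^-$ and $u_I^+$ are the ends of a curve in $\H$ of
$\psi$-length at most
$$
F(I)=m(I)+C\sum_{j\geq0}\big(\sigma_j^-(I)+\sigma_j^+(I)\big).
$$
\end{lemma}

\begin{proof}
Let $W'(u,v)=\{z:|\re z-u|\leq4v,\ v/2\leq\im z\leq4v\}$. By the mean
value inequality, $|\psi|\leq Cv^{-2}\iint_{W(u,v)}|\psi|$ on $W'(u,v)$.
Join a point of $W'(u_I^\pm,v_I^\pm)$ to $u_I^\pm+iv_I^\pm$ by a segment
and continue vertically down to $u_I^\pm$. This curve has $\psi$-length at
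most $C\sum_j\sigma_j^\pm(I)$. It remains to connect the two rectangles
$W'(u_I^\pm,v_I^\pm)$ with $\psi$-length at most $m(I)$. If $I$ is not
thin, they intersect.

Let $I$ be thin and put $D=D(hQ_I)$. The strip $S(hQ_I)$ is M\"obius
equivalent to the half-annulus $1<|z|<e^D$. Let $\beta_t$, $0<t<D$, be the
geodesic corresponding to $|z|=e^t$. The Cauchy--Schwarz inequality in
polar coordinates gives
$$
\int_0^D\ell_\psi(\beta_t\cap E_I)^2\,dt\leq\pi\iint_{E_I}|\psi| .
$$
Since $D\geq(N-\kappa)/\Lambda$, some $\beta=\beta_t$ satisfies
$\ell_\psi(\beta\cap E_I)\leq m(I)$.

The geodesic $\beta$ is a semicircle with endpoints $a^\pm\in hI^\pm$.
Thus $|a^\pm-u_I^\pm|\leq v_I^\pm$, and its diameter $\delta$ satisfies
$\delta\geq|hI|\geq10v_I^\pm$. The distance from $u_I^\pm$ is monotone
along $\beta$, and the two disks removed in the definition of $E_I$ are
disjoint. Hence $\beta\cap E_I$ is an arc whose endpoints $w^\pm$ satisfy
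$|w^\pm-u_I^\pm|=4v_I^\pm$. The chord $l=|w^\pm-a^\pm|$ satisfies
$3v_I^\pm\leq l\leq5v_I^\pm\leq\delta/2$. Therefore
$\im w^\pm=l\sqrt{1-l^2/\delta^2}\geq2v_I^\pm$, and
$w^\pm\in W'(u_I^\pm,v_I^\pm)$.
\end{proof}

\begin{lemma}\label{tails}
We have
$\sum_{j\geq0}\|\sigma_j^\pm\|_{L^2(L)}\leq
C\sqrt N\log\Lambda\;\|\psi\|^{1/2}$.
\end{lemma}

\begin{proof}
The two signs are symmetric, and we treat the sign $-$. For
$z=\xi+i\eta\in\H$ let $\B_j(z)=\{I:z\in W(u_I^-,2^{-j}v_I^-)\}$. By
Fubini's theorem,
\begin{equation}\label{fubini}
\|\sigma_j^-\|_{L^2(L)}^2\leq\|\psi\|\,\sup_zL(\B_j(z)).
\end{equation}
Put $V=2^j\eta$. Every $I=[x,y]\in\B_j(z)$ satisfies
$$
|h(x)-\xi|\leq20\eta,\qquad V/5\leq v_I^-\leq4V,\qquad|hI|\geq V/5 .
$$

We first show that $L(\B_j(z))\leq CN$ for all $j$. Let $X$ be the
preimage under $h$ of the set $\{\xi+nV/100:n\in\Z,\ |n|\leq3000\}$. The
inequalities above show that $I$ contains a point of $X$. If $I$ is thin,
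then $|hI^-|\geq V/5$, and $I^-$ also contains a point of $X$. If $I$ is
not thin, then both ends of $hI$ are within $24V$ of $\xi$, and one of
$hI^\pm$ has length greater than $V/50$. So $I^-$ or $I^+$ contains a
point of $X$. In all cases there are $p,q\in X$ with $q\in I$ and
$p\in3\lambda I\setminus I$. The number of such pairs is bounded, and
(\ref{L2}) gives $L(\B_j(z))\leq C(1+\log3\lambda)\leq CN$.

For large $j$ we need decay. Let $J=[x_0,x_0+l]$ be the preimage of
$[\xi-20\eta,\xi+20\eta]$. Then $x\in J$ and $|hI|\geq2^j|hJ|/200$ for all
$I\in\B_j(z)$. By Lemma \ref{crude}, the image of $[x_0,x_0+2^nl]$ has
length at most $\Lambda^{Cn}|hJ|$. Hence there is a positive integer
$j_0\leq C\log\Lambda$ such that $y>x_0+2^nl$ whenever $n\geq1$ and
$j\geq nj_0$. For these $j$ we get
$L(\B_j(z))\leq1/(2^n-1)\leq2^{1-n}$.

By (\ref{fubini}), the sum in the lemma is at most
$j_0\big(\sqrt{CN}+\sum_{n\geq1}2^{(1-n)/2}\big)\|\psi\|^{1/2}$.
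\end{proof}

\noindent{\it Proof of Theorem C.} Lemma \ref{overlap} and Fubini's
theorem give
$$
\int m^2\,dL\leq\pi\Lambda\,\frac{N+2}{N-\kappa}\,\|\psi\| .
$$
Apply Proposition \ref{reduction} to the function $F$ of Lemma
\ref{curves}. By Minkowski's inequality and Lemma \ref{tails},
$$
\sqrt K\leq\Big(\Lambda\,\frac{N+2}{N-\kappa}\Big)^{1/2}
+C\sqrt N\log\Lambda .
$$
Therefore
$$
K\leq\Lambda+C\Big(\frac\Lambda N+\sqrt{\Lambda N}\log\Lambda
+N\log^2\Lambda\Big)\leq\Lambda+C(\Lambda\log\Lambda)^{2/3}
$$
by the choice of $N$. $\Box$

\section{Dilatation and shears}

\noindent{\it Proof of the first part of Theorem A.} Let $M(s)\leq M$. By
\v Sari\'c's theorem, $s$ is the shear map of a homeomorphism $h_s$. For
large $M$, Proposition \ref{boxes} and Theorem C, with
$\Lambda=\frac{\log2}2M$ and $\kappa=11$, give the stated bound for
$K(h_s)$. Since $K^*$ is nondecreasing, the remaining $M\geq2$ are covered
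by enlarging $C$. $\Box$

\vskip .2 cm

In the examples we use a simple observation. If a fan has only one nonzero
shear $t$, then the increments $h(n+1)-h(n)$ in (\ref{fan}) take two
values, in ratio $e^t$. So all $s(p;m,k)$ for that fan lie between
$e^{-|t|}$ and $e^{|t|}$.

\vskip .2 cm

\noindent{\it Proof of the second part of Theorem A.} For small
$\alpha>0$ let $P(x)=\operatorname{sign}(x)|x|^\alpha$ and
$$
M_\alpha=\frac{1+\alpha^\alpha}{\alpha\log2}.
$$
We claim that $P$ is $M_\alpha$-quasisymmetric. Since $P$ is odd and
homogeneous, it is enough to consider the ratios
$$
R(t)=\frac{P(1)-P(1-t)}{P(1+t)-P(1)},\qquad t>0 .
$$
We have $R(t)\geq1$ because $P'$ decreases with $|x|$. The denominator is
at least $\alpha\log(1+t)$. For $t\leq1$ the numerator is at most $t$, so
$R(t)\leq1/(\alpha\log2)$. Next let $t=1+\xi$ with $0\leq\xi\leq1$.
Bernoulli's inequality gives $(\xi/\alpha)^\alpha\leq1+\xi$, whence
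$$
1+\xi^\alpha\leq1+\alpha^\alpha(1+\xi)\leq(1+\alpha^\alpha)(1+\xi/2).
$$
Also $\log(2+\xi)\geq(1+\xi/2)\log2$ by concavity. Thus
$R(t)\leq M_\alpha$. Finally, for $t\geq2$,
$$
R(t)\leq\frac{(1+t)^\alpha+1}{(1+t)^\alpha-1}
\leq1+\frac2{\alpha\log3},
$$
which is less than $M_\alpha$ for small $\alpha$. This proves the claim.

Let $h$ agree with $P$ on $\Z$ and be affine between consecutive integers.
Its shear map $s$ vanishes off the fan with tip $\infty$. On that fan,
(\ref{fan}) lies between $1/M_\alpha$ and $M_\alpha$. Every other fan has
at most one nonzero shear, of absolute value at most $\log M_\alpha$.
Hence $M(s)\leq M_\alpha$.

The map $h$ sends $(-n,-1,1,n)$ to $(-n^\alpha,-1,1,n^\alpha)$. The
conformal moduli of these quadrilaterals are asymptotic to
$\frac1\pi\log n$ and $\frac\alpha\pi\log n$ as $n\to\infty$. So
$K(h)\geq1/\alpha$. On the other hand, as $\alpha\to0$,
$$
\frac{\log2}2M_\alpha=\frac1\alpha-\frac12\log\frac1\alpha+o(1)
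=\frac1\alpha-\frac12\log M_\alpha+O(1).
$$
Every large $M$ equals $M_\alpha$ for some small $\alpha$, and the lower
bound follows. $\Box$

\begin{remark}\label{rho}
Let $H$ be the homeomorphism fixing $0$ with slope $M$ on $[-1,0]$ and
slope $1$ elsewhere. Its shear map $s_H$ is supported on the edges from
$-1$ and $0$ to $\infty$. Let $\iota\in PSL_2(\Z)$ be the involution
exchanging $1$ and $2$, and put $s=s_H+s_H\circ\iota$. No fan meets the
supports of both summands, so $M(s)=M$. We can normalize $h_s$ to agree
with $H$ outside $(1,2)$.

For $r\in[1,2]$ and $l=(1+\sqrt2)(r+1)$, the box $(-1-l,-1,r,r+l)$ has
$\sinh^2(D/2)=1$. Its image has sides of bounded length, separated by a
gap of length at least $M$, and so has $\sinh^2(D/2)\leq C/M^2$. As
$s\circ\iota=s$, every point of $\hat\R$ is a vertex of a box with these
two values of $\sinh^2(D/2)$. Consequently, whenever $A\circ h_s\circ B$
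fixes $\infty$, with $A,B\in PSL_2(\R)$, its quasisymmetry constant is at
least $M^2/C$.
\end{remark}

\section{Shear maps near zero}

Let $h=h_s$, where $M(s)\leq1+\epsilon$ and $\epsilon$ is smaller than a
universal constant. We compare $h$ with a M\"obius map near each point of
$\H$ and sum the errors along geodesic rays, as is customary in estimates
for earthquakes.

\vskip .2 cm

Let $\angle_z$ be the visual metric on $\hat\R$ seen from $z\in\H$. For
each $z$ choose $\gamma_z\in PSL_2(\Z)$ such that $\gamma_z^{-1}(z)$ lies
in the fundamental domain $\{|\re w|\leq\frac12,\ |w|\geq1\}$, and put
$k_z=\lceil\im\gamma_z^{-1}(z)\rceil$. Let $A_z$ be the M\"obius map that
agrees with $h$ at $\gamma_z(0)$, $\gamma_z(k_z)$ and $\gamma_z(\infty)$.

\begin{lemma}\label{step}
If the hyperbolic distance from $z$ to $z'$ is at most $1$, then
$A_z^{-1}A_{z'}$ moves every point of $\hat\R$ by at most $C\epsilon$ in
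the metric $\angle_z$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_z$ and $A_z$ are the identity. Write $k=k_z$
and $k'=k_{z'}$.

If $\im z\leq3$, then $z$ and $z'$ lie in a fixed compact set, and there
are finitely many possibilities for $k$, $k'$ and $\gamma_{z'}$. The
images under $h$ of the three points defining $A_{z'}$ are smooth
functions of finitely many shears, and these points are fixed when the
shears vanish. Since $|s|\leq\epsilon$, the claim follows.

If $\im z>3$, then $\im z'>1$. So $\gamma_{z'}$ is the translation by an
integer $m$, with $|m|\leq Ck$ and $k/C\leq k'\leq Ck$. The map $A_{z'}$
is affine and agrees with $h$ at $m$ and $m+k'$. Let $J$ be the smallest
interval containing $0,k,m,m+k'$, and let $A$ be the affine map agreeing
with $h$ at the ends of $J$. Let $E$ be the maximum of $|h-A|$ on
$J\cap\Z$, attained at $j$, and let $r$ be the distance from $j$ to the
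nearer end of $J$. By (\ref{fan}),
$$
|h(j+r)+h(j-r)-2h(j)|\leq\epsilon|hJ| .
$$
As $h-A$ vanishes at one of $j\pm r$, we get $2E\leq E+\epsilon|hJ|$. Thus
$A^{-1}h$ moves the integers in $J$ by at most
$\epsilon|J|\leq C\epsilon k$. It follows that $A^{-1}A_z$ and
$A^{-1}A_{z'}$ have the form $x\mapsto(1+O(\epsilon))x+O(\epsilon k)$, and
then so does $A_z^{-1}A_{z'}$. This proves the claim, because $z$ is at
bounded distance from $ik$.
\end{proof}

\noindent{\it Proof of Theorem B.} We first show that
\begin{equation}\label{close}
\angle_z(A_z^{-1}h(x),x)\leq C\epsilon
\qquad\text{for all }z\in\H,\ x\in\hat\R .
\end{equation}
By continuity we may assume that $x$ is a vertex of $\F$. Let $z_j$ be the
point at distance $j$ from $z$ on the ray from $z$ to $x$, and put
$B_j=A_{z_j}^{-1}A_{z_{j+1}}$. For large $n$ we have
$\gamma_{z_n}(\infty)=x$, so that $A_{z_n}(x)=h(x)$ and
$A_z^{-1}h(x)=B_0\cdots B_{n-1}(x)$.

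Choose the coordinate in which $x=0$ and $z_j=ie^{-j}$. By Lemma
\ref{step} there is a universal $C_1$ with
$|B_j(t)-t|\leq C_1\epsilon e^{-j}$ for $|t|\leq e^{-j}$. If
$2C_1\epsilon\leq1$, descending induction on $j$ gives
$|B_j\cdots B_{n-1}(0)|\leq2C_1\epsilon e^{-j}$. The case $j=0$ is
(\ref{close}).

Now normalize $h$ to fix $\infty$. The points $x-t,x,x+t,\infty$ are
equally spaced as seen from $z=x+it$. By (\ref{close}), $h$ changes their
cross-ratio by at most $C\epsilon$. So $h$ is $\rho$-quasisymmetric with
$\rho\leq1+C\epsilon$, and $K(h)\leq\rho^2\leq1+C\epsilon$ by \cite{BA}.
This is the upper bound for $M$ near $1$. For the other $M$ it follows
from Theorem A and the monotonicity of $K^*$.

For large $M$ the lower bound also follows from Theorem A. For bounded $M$
take $h(x)=x$ for $x\leq0$ and $h(x)=Mx$ for $x\geq0$. This map has the
single shear $\log M$, so its fan constant is $M$. It sends
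$(-1,0,1,\infty)$ to $(-1,0,M,\infty)$. The conformal modulus of the
latter quadrilateral is a smooth function of $M$ with nonvanishing
derivative. Hence $K(h)-1\geq(M-1)/C$ on the remaining bounded range of
$M$. $\Box$

\begin{thebibliography}{FHLS}

\bibitem[BA]{BA} A. Beurling and L. Ahlfors, {\it The boundary
correspondence under quasiconformal mappings}, Acta Math. 96 (1956),
125--142.

\bibitem[Bo]{Bo} F. Bonahon, {\it The geometry of Teichm\"uller space via
geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem[Do]{Do} J. Douglas, {\it Solution of the problem of Plateau},
Trans. Amer. Math. Soc. 33 (1931), 263--321.

\bibitem[FH]{FH} J. Fan and J. Hu, {\it Characterization of the asymptotic
Teichm\"uller space of the open unit disk through shears},
arXiv:1312.2156.

\bibitem[FHLS]{FHLS} J. Fu, X. Hu, L. Liu and W. Su, {\it Quasiconformal
extensions using the Farey tessellation}, arXiv:2612.45756.

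\bibitem[GL]{GL} F. Gardiner and N. Lakic, {\it Quasiconformal
Teichm\"uller theory}, Math. Surveys Monogr. 76, Amer. Math. Soc., 2000.

\bibitem[GS]{GS} M. Gromov and R. Schoen, {\it Harmonic maps into singular
spaces and $p$-adic superrigidity for lattices in groups of rank one},
Publ. Math. IH\'ES 76 (1992), 165--246.

\bibitem[HL]{HL} X. Hu and L. Liu, {\it Quasiconformal extension of
quasisymmetric maps using shear coordinates}, Proc. Amer. Math. Soc.
(2026), doi:10.1090/proc/17642.

\bibitem[KM]{KM} J. Kahn and V. Markovic, {\it Random ideal triangulations
and the Weil--Petersson distance between finite degree covers of punctured
Riemann surfaces}, arXiv:0806.2304.

\bibitem[La]{La} N. Lakic, {\it Strebel points}, in Lipa's legacy,
Contemp. Math. 211, Amer. Math. Soc., 1997, 417--431.

\bibitem[Le]{Le} M. Lehtinen, {\it The dilatation of Beurling--Ahlfors
extensions of quasisymmetric functions}, Ann. Acad. Sci. Fenn. Ser. A I
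Math. 8 (1983), 187--191.

\bibitem[Pe]{Pe} R. Penner, {\it Universal constructions in Teichm\"uller
theory}, Adv. Math. 98 (1993), 143--215.

\bibitem[S1]{S1} D. \v Sari\'c, {\it Circle homeomorphisms and shears},
Geom. Topol. 14 (2010), 2405--2430.

\bibitem[S2]{S2} D. \v Sari\'c, {\it Shears for quasisymmetric maps},
Proc. Amer. Math. Soc. 149 (2021), 2487--2499.

\bibitem[SWW]{SWW} D. \v Sari\'c, Y. Wang and C. Wolfram, {\it Circle
homeomorphisms with square summable diamond shears}, Int. Math. Res. Not.
(2024), no. 17, 12219--12268.

\bibitem[St1]{St1} K. Strebel, {\it On the existence of extremal
Teichmueller mappings}, J. Analyse Math. 30 (1976), 464--480.

\bibitem[St2]{St2} K. Strebel, {\it Quadratic differentials},
Springer-Verlag, 1984.

\bibitem[Wo]{Wo} M. Wolf, {\it Harmonic maps from surfaces to
$\R$-trees}, Math. Z. 218 (1995), 577--593.

\end{thebibliography}

\end{document}
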